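\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Spherical configurations over finite fields]
{A short proof of the Lyall--Magyar--Parshall theorem on spherical configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lyall, Magyar and Parshall proved that if $d\ge 2k+6$ and $q$ is odd and large,
then every dense subset of $\F_q^d$ contains many copies of every spherical
$(k+2)$-point configuration spanning $k$ dimensions. We give a short,
self-contained proof. The number of copies barely changes when all distances in
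the configuration are replaced by zero, and the zero-distance case follows from
Roth's theorem by averaging. The proof works for $d\ge 2k+3$. Combined with known
bounds for corners, it also replaces tower-type constants by quasipolynomial ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F=\F_q$ with $q$ odd. For $x\in\F^d$ write $|x|^2=x\cdot x$. Put
$S_\lambda(u)=\{x:|x-u|^2=\lambda\}$ and $S_\lambda=S_\lambda(0)$. A set is
\emph{spherical} if it lies in some $S_\lambda(u)$, and it \emph{spans $k$
dimensions} if its affine hull has dimension $k$.

\begin{thmA}[Lyall, Magyar and Parshall {\cite[Theorem 1]{LMP}}]
Let $k\ge1$, $d\ge 2k+6$, $\alpha\in(0,1)$ and $q\ge q(\alpha,k)$. Every
$A\subseteq\F^d$ with $|A|\ge\alpha q^d$ contains at least
$c(\alpha,k)\,q^{(k+1)d-k(k+1)/2}$ isometric copies of every spherical
$(k+2)$-point configuration spanning $k$ dimensions, where $c(\alpha,k)>0$.
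\end{thmA}

\subsection*{Previous work}
Theorem A is deduced in \cite{LMP} from a version for dense subsets of
$S_\lambda$ with $\lambda\ne0$ \cite[Theorem 2]{LMP}. The proof introduces a
uniformity norm on the sphere and establishes a generalized von Neumann
inequality and an inverse theorem for it. Two nested iterations over regular Bohr
sets then give an arithmetic regularity lemma relative to the sphere. The argument
uses Weil's bound for Kloosterman sums and Fourier estimates from Parshall's work
on simplices \cite{Par}, and its bounds are of tower type.

Sun \cite{Sun} later treated all spherical configurations over prime fields, using
a spherical higher order Fourier analysis developed in four papers. His theorem
needs a much larger dimension, and its constants depend on the coefficients of the
affine relations in the configuration, so it does not contain Theorem A. The
original proof is the simplest one known to me.

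\subsection*{The result}
Fix a spherical $(k+2)$-point set $X=\{v_0,\dots,v_{k+1}\}\subseteq\F^d$ spanning
$k\ge1$ dimensions. Label it so that $v_0,\dots,v_k$ are affinely independent and
\[
 v_{k+1}=\sum_{i=0}^k a_iv_i,\qquad \sum_{i=0}^k a_i=1,\qquad a_0\neq0 .
\]
A \emph{copy} of $X$ is a tuple $(x_0,\dots,x_{k+1})$ in which $x_0,\dots,x_k$ are
affinely independent, $x_{k+1}=\sum_{i=0}^k a_ix_i$, and
$|x_i-x_j|^2=|v_i-v_j|^2$ for all $i,j$. Over a finite field the distances alone
do not force the affine relation, so this is more restrictive than being isometric
to $X$. It is the kind of copy that the proof in \cite{LMP} counts. The points of
a copy are distinct, and each set underlies at most $(k+2)!$ copies.

For $0<\eps\le1$ define
\begin{equation}\label{eq:r}
 r(\eps)=\inf\ \Pr_{x,y\in K}\bigl(x,\ x+sy,\ x+s'y\in B\bigr),
\end{equation}
where the infimum is over all finite fields $K$, all $s,s'\in K$, and all
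$B\subseteq K$ with $|B|\ge\eps|K|$. The statement $r(\eps)>0$ is a standard form
of Roth's theorem \cite{Roth,Var}. We include a proof (Lemma \ref{lem:roth}).

\begin{thm}\label{thm:main}
Let $d\ge2k+3$ and $\alpha\in(0,1)$, and put
$\kappa=\frac{\alpha}{2}\,r\bigl(\frac{\alpha}{2k}\bigr)^k>0$. There is a constant
$C_k$, depending only on $k$, such that the following hold.
\begin{enumerate}
\item[(a)] Every $A\subseteq\F^d$ with $|A|\ge\alpha q^d$ contains at least
$(\kappa-C_kq^{-1/2})\,q^{(k+1)d-k(k+1)/2}$ copies of $X$.
\item[(b)] For every $\lambda\in\F$, every $A\subseteq S_\lambda$ with
$|A|\ge\alpha q^{d-1}$ contains at least
$(\kappa-C_kq^{-1/2})\,q^{(k+1)d-(k+1)(k+2)/2}$ copies of $X$.
\end{enumerate}
\end{thm}

Both main theorems of \cite{LMP} follow, with
\begin{equation}\label{eq:constants}
 q(\alpha,k)=(2C_k/\kappa)^2,\qquad c(\alpha,k)=\frac{\kappa}{2\,(k+2)!}.
\end{equation}

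\subsection*{What is new}
The main contribution is the proof, which separates the geometry from the additive
combinatorics. It needs no uniformity norm, inverse theorem or regularity lemma on
the sphere, and no Kloosterman sums. Its inputs are linear algebra, orthogonality
of characters, Cauchy--Schwarz and the pigeonhole principle. There are three
by-products: the dimension drops from $2k+6$ to $2k+3$, the case $\lambda=0$ is
included, and the constants become quasipolynomial (Corollary \ref{cor:quasi}).
Only the last of these uses an outside theorem.

Here is the idea for four points on a circle. The conics through the four points
are spanned by pairs of lines, so the equation of the circle is a sum of products
$\ell\ell'$, each vanishing at all four points. Adding such a product to the
quadratic form that prescribes the distances changes a single dot product
$y\cdot z$, and no point of the configuration depends on both $y$ and $z$. Dot
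products between two large sets are equidistributed, so the count barely changes.
After a few such steps all distances are zero. The configuration then lies in a
plane contained in the sphere, and inside that plane only a linear equation
remains to be solved.

Lemmas \ref{lem:extend} and \ref{lem:dot} are standard; compare \cite{Par} and
\cite{HI}. Lemma \ref{lem:switch} is related to the edge-deletion argument of
Iosevich and Parshall \cite{IP}, which treats points with no prescribed affine
relation. Cutting out a finite set by pairs of hyperplanes is classical
\cite[Lecture 1]{Har}. Passing from a quadric to the affine subspaces inside it is
a device used by Green and Tao \cite{GT}. Deducing (a) from (b) by averaging over
spheres follows \cite{LMP}.

\subsection*{Conventions}
We assume $d\ge2k+3$ and write $\delta=q^{-1/2}$. Implied constants depend only on
$k$. We may assume that $q$ is large in terms of $k$, since otherwise Theorem
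\ref{thm:main} is vacuous for a suitable $C_k$. The letter $\chi$ denotes a
nontrivial additive character of the field in use. Random choices are uniform and
independent.

\section{Two standard counts}

An \emph{embedding} of a quadratic form $Q$ on an $\F$-vector space $U$ is an
injective linear map $\phi:U\to\F^d$ with $|\phi(t)|^2=Q(t)$ for all $t\in U$. The
form may be degenerate.

\begin{lem}\label{lem:extend}
Let $Q$ be a quadratic form on a space of dimension $m+1\le k+1$, and let $W$ be a
subspace of dimension $m$. Every embedding of $Q|_W$ extends to an embedding of
$Q$ in $(1+O(\delta))q^{d-m-1}$ ways.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ be the images of a basis of $W$. An extension is given by the
image $y$ of one further basis vector. This must lie outside the span of the $x_i$
and satisfy equations $|y|^2=b$ and $y\cdot x_i=b_i$ prescribed by $Q$. The number
of solutions of the equations is
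\[
 q^{-m-1}\sum_{s,s_1,\dots,s_m\in\F}\ \sum_{y\in\F^d}
 \chi\Bigl(s(|y|^2-b)+\sum_i s_i(y\cdot x_i-b_i)\Bigr).
\]
The terms with $s=0$ contribute $q^{d-m-1}$, because the $x_i$ are independent.
For $s\ne0$ the inner sum is a Gauss sum of modulus $q^{d/2}$. Indeed, for any
$w\in\F^d$,
\[
 \Bigl|\sum_y\chi(s|y|^2+w\cdot y)\Bigr|^2
 =\sum_h\chi(s|h|^2+w\cdot h)\sum_y\chi(2s\,h\cdot y)=q^d .
\]
So the number of extensions differs from $q^{d-m-1}$ by at most $q^{d/2}+q^m$.
This is at most $2\delta q^{d-m-1}$, since $d\ge2m+3$.
\end{proof}

By iteration, a form on a space of dimension $m\le k+1$ has $(1+O(\delta))M_m$
embeddings, where
\[
 M_m=q^{md-m(m+1)/2}.
\]
We write $M=M_{k+1}$.

\begin{lem}\label{lem:dot}
Let $Y,Z\subseteq\F^d$ and $b\in\F$. The number of $(y,z)\in Y\times Z$ with
$y\cdot z=b$ differs from $|Y||Z|/q$ by at most $(q^d|Y||Z|)^{1/2}$.
\end{lem}

\begin{proof}
The difference is
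$q^{-1}\sum_{s\ne0}\chi(-sb)\sum_{y\in Y,\,z\in Z}\chi(s\,y\cdot z)$. For $s\ne0$,
Cauchy--Schwarz and orthogonality give
\[
 \Bigl|\sum_{y\in Y}\sum_{z\in Z}\chi(s\,y\cdot z)\Bigr|^2
 \le|Y|\sum_{y\in\F^d}\Bigl|\sum_{z\in Z}\chi(s\,y\cdot z)\Bigr|^2
 =q^d|Y||Z|. \qedhere
\]
\end{proof}

\section{Making all distances zero}

Let $V=\F^{k+1}$, with coordinates $t_0,\dots,t_k$ and standard basis
$e_0,\dots,e_k$. Put
\[
 e_{k+1}=(a_0,\dots,a_k),\qquad P=\{e_0,\dots,e_{k+1}\},\qquad
 \sigma(t)=t_0+\dots+t_k .
\]
Thus $\sigma=1$ on $P$. Fix $A\subseteq\F^d$. For a quadratic form $Q$ on $V$ let
\[
 N(Q)=M^{-1}\,\#\{\text{embeddings $\phi$ of $Q$ with }\phi(P)\subseteq A\}.
\]

Translate $X$ so that $X\subseteq S_\mu$ for some $\mu\in\F$. Then the quadratic
form
\[
 R(t)=|t_0v_0+\dots+t_kv_k|^2-\mu\,\sigma(t)^2
\]
vanishes on $P$. This is our only use of the hypothesis that $X$ is spherical.

Let $\lambda\in\F$, and let $\phi$ be an embedding of $\lambda\sigma^2+R$. Since
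$\sigma(e_i-e_j)=0$, we have $|\phi(e_i)-\phi(e_j)|^2=|v_i-v_j|^2$ for
$0\le i,j\le k+1$. As $\phi$ is linear and injective,
$(\phi(e_0),\dots,\phi(e_{k+1}))$ is a copy of $X$, and it determines $\phi$.
Hence
\begin{equation}\label{eq:copies}
 A\text{ contains at least }M\cdot N(\lambda\sigma^2+R)\text{ copies of }X .
\end{equation}
The next two lemmas remove $R$ from this count.

\begin{lem}\label{lem:switch}
Let $\ell,\ell'$ be linearly independent linear forms on $V$ whose product
vanishes on $P$. Then $N(Q+\ell\ell')=N(Q)+O(\delta)$ for every quadratic form $Q$
on $V$.
\end{lem}

\begin{proof}
Let $W=\ker\ell\cap\ker\ell'$, which has dimension $k-1$. Choose $w,w'\in V$ with
$\ell(w)=\ell'(w')=1$ and $\ell(w')=\ell'(w)=0$. Put $U=W+\F w=\ker\ell'$ and
$U'=W+\F w'=\ker\ell$. Then $P\subseteq U\cup U'$, and the forms $Q$ and
$Q+\ell\ell'$ agree on $U\cup U'$.

Fix an embedding $\psi$ of $Q|_W$. Let $Y$ be the set of $y$ such that extending
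$\psi$ by $w\mapsto y$ gives an embedding of $Q|_U$ that maps $P\cap U$ into $A$.
Define $Z$ in the same way from $w'$ and $U'$. By Lemma \ref{lem:extend},
$|Y|,|Z|=O(q^{d-k})$.

Let $s\in\{0,1\}$. The extension of $\psi$ by $w\mapsto y$, $w'\mapsto z$ is
counted in $N(Q+s\ell\ell')$ if and only if
\[
 y\in Y,\qquad z\in Z,\qquad 2\,y\cdot z=Q(w+w')-Q(w)-Q(w')+s,
 \qquad z\notin\psi(W)+\F y .
\]
The last condition excludes at most $q^k|Y|=O(q^d)$ pairs. By Lemma
\ref{lem:dot}, the number of such extensions is therefore
\[
 |Y||Z|/q+O(q^{3d/2-k}),
\]
and the main term does not depend on $s$. There are
$O(M_{k-1})=O(Mq^{2k+1-2d})$ choices of $\psi$. Summing over them gives
$N(Q+\ell\ell')-N(Q)=O(q^{k+1-d/2})=O(\delta)$.
\end{proof}

\begin{lem}\label{lem:split}
We can write $R=\sum_{j=0}^k t_j\ell_j$ with linear forms $\ell_j$ satisfying
$\ell_j(e_j)=\ell_j(e_{k+1})=0$.
\end{lem}

\begin{proof}
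Since $R(e_0)=\dots=R(e_k)=0$, the form $R$ has no square terms. So
$R=\sum_{j=1}^k t_jL_j$, where $L_j$ is a linear form in $t_0,\dots,t_{j-1}$. For
$1\le j\le k$ put $b_j=L_j(e_{k+1})/a_0$ and $\ell_j=L_j-b_jt_0$, and put
$\ell_0=\sum_{j=1}^kb_jt_j$. Then $R=\sum_{j=0}^kt_j\ell_j$, and $\ell_j$ does not
involve $t_j$. By construction $\ell_j(e_{k+1})=0$ for $j\ge1$. It follows that
$a_0\ell_0(e_{k+1})=R(e_{k+1})=0$ as well.
\end{proof}

Each product $t_j\ell_j$ vanishes on $P$: the factor $\ell_j$ vanishes at $e_j$
and $e_{k+1}$, and $t_j$ vanishes at the other points. If $\ell_j\neq0$, then
$t_j$ and $\ell_j$ are independent, because $t_j(e_j)=1$ and $\ell_j(e_j)=0$. So
at most $k+1$ applications of Lemma \ref{lem:switch} give
\begin{equation}\label{eq:flatten}
 N(\lambda\sigma^2+R)=N(\lambda\sigma^2)+O(\delta).
\end{equation}

\section{The linear problem}

This section involves no geometry, and its results are not new. We prove them to
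keep the paper self-contained and to make the uniformity in the coefficients
visible. The first proof is a version of the energy-pigeonholing proof of Roth's
theorem, which goes back to Bourgain \cite{Bou}; see also Tao \cite{Tao}.

\begin{lem}[Roth's theorem]\label{lem:roth}
We have $r(\eps)>0$ for every $\eps\in(0,1]$.
\end{lem}

\begin{proof}
Take $K,s,s',B$ as in \eqref{eq:r}. If $0,s,s'$ are not distinct, the probability
is at least $\eps^2$, so assume that they are distinct. Let $f=1_B$. We use the
normalizations $\widehat f(\xi)=\E_xf(x)\chi(-\xi x)$ and
$\norm f_2^2=\E_x|f(x)|^2$. List $K$ as $\xi_1=0,\xi_2,\dots$ in order of
decreasing $|\widehat f(\xi_j)|$. By Parseval, $\sum_j|\widehat f(\xi_j)|^2\le1$,
so $|\widehat f(\xi_j)|\le j^{-1/2}$.

Put $\eta=\eps^4/7$, $L=\lceil2\pi/\eta\rceil$, $m_0=1$ and
$m_{i+1}=L^{4m_i+2}$. By pigeonholing, some $i\le\eta^{-2}$ has
$\sum_{m_i<j\le m_{i+1}}|\widehat f(\xi_j)|^2\le\eta^2$. Write $m=m_i$, which is
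bounded in terms of $\eps$. Split the Fourier series of $f$ as $f_1+f_2+f_3$
according to the ranges $j\le m$, $m<j\le m_{i+1}$ and $j>m_{i+1}$. Then
\[
 \norm{f_1}_2\le1,\qquad \norm{f_2}_2\le\eta,\qquad
 \norm{\widehat{f_3}}_\infty\le\eta L^{-2m}.
\]

Cut the unit circle into $L$ equal arcs. By pigeonholing again, there is a set
$T\subseteq K$ of density $\tau\ge L^{-2m}$ on which each of the functions
$\chi(s\xi_jy)$ and $\chi(s'\xi_jy)$, $j\le m$, stays in a single arc. These
functions are within $\eta$ of $1$ on $T-T$, so Parseval gives
\begin{equation}\label{eq:shift}
 \norm{f_1(\cdot+sy)-f_1}_2\le\eta,\qquad
 \norm{f_1(\cdot+s'y)-f_1}_2\le\eta\qquad(y\in T-T).
\end{equation}
Let $\nu(y)=\tau^{-2}\E_z1_T(z)1_T(z+y)$. This function is supported on $T-T$, has
mean $1$, and satisfies $0\le\nu\le\sum_\xi|\widehat\nu(\xi)|=1/\tau\le L^{2m}$.
Define
\begin{align*}
 I(g,h)&=\E_{x,y}\,\nu(y)f(x)g(x+sy)\overline{h(x+s'y)}\\
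 &=\sum_\xi\widehat\nu(\xi)\sum_{s'\zeta'-s\zeta=\xi}
   \widehat f(\zeta'-\zeta)\,\widehat g(\zeta)\,\overline{\widehat h(\zeta')}.
\end{align*}
In the inner sum each of $\zeta$, $\zeta'$ and $\zeta'-\zeta$ runs once through
$K$, because $0,s,s'$ are distinct. Applying Cauchy--Schwarz to the two
expressions gives
\[
 |I(g,h)|\le\min\bigl(\norm g_2\norm h_2,\
 L^{2m}\norm{\widehat g}_\infty\norm h_2,\
 L^{2m}\norm g_2\norm{\widehat h}_\infty\bigr).
\]
Hence $I(f,f)-I(f_1,f_1)=I(f_2+f_3,f)+I(f_1,f_2+f_3)$ has modulus at most $4\eta$.
By \eqref{eq:shift}, $I(f_1,f_1)$ is within $2\eta$ of
\[
 \E f|f_1|^2=\E|f\overline{f_1}|^2\ge|\E f\overline{f_1}|^2
 =\norm{f_1}_2^4\ge\widehat f(0)^4\ge7\eta .
\]
So $I(f,f)\ge\eta$. Since $\nu\le L^{2m}$, the probability in \eqref{eq:r} is at
least $\eta L^{-2m}$.
\end{proof}

\begin{lem}\label{lem:linear}
Let $K$ be a finite field of odd order, let $c_0,\dots,c_n\in K$ have sum $1$, and
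let $B\subseteq K$ have density $\beta$. For every $\eps\in(0,1]$,
\[
 \Pr_{h_0,\dots,h_n\in K}\Bigl(h_0,\dots,h_n,\ \sum_ic_ih_i\in B\Bigr)
 \ge(\beta-n\eps)\,r(\eps)^n .
\]
\end{lem}

\begin{proof}
We use induction on $n$. The case $n=0$ is trivial. For $n\ge1$, some two
coefficients have nonzero sum. This is clear for $n=1$. For $n\ge2$, if all such
sums vanished, then taking $i,j,l$ distinct would give
$2c_i=(c_i+c_j)+(c_i+c_l)-(c_j+c_l)=0$ for every $i$, which is impossible.

Say $c_0+c_1\ne0$. The substitution $h_0=x+c_1y$, $h_1=x-c_0y$ is then invertible,
and $c_0h_0+c_1h_1=(c_0+c_1)x$. Let
\[
 B'=\bigl\{x\in B:\ \Pr\nolimits_y(x+c_1y,\ x-c_0y\in B)\ge r(\eps)\bigr\}.
\]
The set $B\setminus B'$ has density less than $\eps$, since otherwise it would
violate the definition of $r(\eps)$. Averaging first over $y$, we see that the
probability in the lemma is at least
\[
 r(\eps)\Pr\Bigl(x,h_2,\dots,h_n,\ (c_0+c_1)x+\sum_{i\ge2}c_ih_i\in B'\Bigr).
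\]
Now apply the induction hypothesis to $B'$, which has density at least
$\beta-\eps$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Put $\eps=\alpha/(2k)$, so that $\kappa=(\alpha-k\eps)r(\eps)^k$. This is positive
by Lemma \ref{lem:roth}.

\subsection*{Part (b)}
Let $A$ be an arbitrary subset of $S_\lambda$. Let $H=\{t\in V:\sigma(t)=1\}$, let
$\phi$ be a random embedding of $\lambda\sigma^2$, and let $\beta_\phi$ be the
density of $B_\phi=H\cap\phi^{-1}(A)$ in $H$. For $h\in H$ and nonzero
$x\in S_\lambda$, repeated use of Lemma \ref{lem:extend} shows that
$(1+O(\delta))M/q^{d-1}$ embeddings send $h$ to $x$. There are $(1+O(\delta))M$
embeddings in all, and $|A|\le|S_\lambda|\le 2q^{d-1}$. Hence
\[
 \E_\phi\,\beta_\phi=|A|/q^{d-1}+O(\delta).
\]

Choose $h_0,\dots,h_k\in H$ at random, and let $g:V\to V$ be the linear map with
$g(e_i)=h_i$ for $0\le i\le k$. Then $\sigma\circ g=\sigma$, and $g$ is invertible
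with probability $\prod_{j=1}^{k}(1-q^{-j})=1-O(1/q)$. For each invertible $g$,
the map $\phi\mapsto\phi\circ g$ permutes the embeddings of $\lambda\sigma^2$.
Therefore
\[
 N(\lambda\sigma^2)=\Pr_{\phi}\bigl(\phi(P)\subseteq A\bigr)+O(\delta)
 =\Pr_{\phi,g}\bigl(g(P)\subseteq B_\phi\bigr)+O(\delta).
\]
Now $g(P)=\{h_0,\dots,h_k,\sum_ia_ih_i\}$, and $H$ is isomorphic to the field
$\F_{q^k}$ as an affine space over $\F$. So for each fixed $\phi$, Lemma
\ref{lem:linear} gives
$\Pr_g(g(P)\subseteq B_\phi)\ge(\beta_\phi-k\eps)r(\eps)^k$. Averaging over $\phi$
and using \eqref{eq:copies} and \eqref{eq:flatten}, we obtain
\begin{equation}\label{eq:sphere}
 \#\{\text{copies of $X$ in }A\}\ \ge\
 M\Bigl[\Bigl(\frac{|A|}{q^{d-1}}-k\eps\Bigr)r(\eps)^k-C_k\delta\Bigr]
 \qquad\text{for every }A\subseteq S_\lambda .
\end{equation}
This proves (b).

\subsection*{Part (a)}
Let $A\subseteq\F^d$ with $|A|\ge\alpha q^d$. By translation, \eqref{eq:sphere}
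applies to $A\cap S_\lambda(u)$ for each of the $q^{d+1}$ pairs $(u,\lambda)$. The
spheres with a given centre partition $\F^d$, so the average of
$|A\cap S_\lambda(u)|/q^{d-1}$ over these pairs is $|A|/q^d\ge\alpha$. The lower
bounds \eqref{eq:sphere} therefore add up to at least
$q^{d+1}M(\kappa-C_k\delta)$.

Each copy $(x_0,\dots,x_{k+1})$ is counted at most $q^{d-k}$ times. Indeed, $u$
must satisfy the $k$ independent linear equations
$2u\cdot(x_i-x_0)=|x_i|^2-|x_0|^2$ for $1\le i\le k$, and $u$ determines
$\lambda$. So $A$ contains at least
\[
 q^{k+1}M(\kappa-C_k\delta)=(\kappa-C_k\delta)\,q^{(k+1)d-k(k+1)/2}
\]
copies of $X$. This completes the proof of Theorem \ref{thm:main}, and hence of
Theorem A. \qed

\section{Quasipolynomial bounds}

Nothing above depends on this section. Lemma \ref{lem:roth} gives a tower-type
bound for $r$, but any better bound can be inserted directly into Theorem
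\ref{thm:main}.

For an abelian group $G$, a \emph{corner} in $G^2$ is a triple
$(u,v),(u+w,v),(u,v+w)$ with $w\ne0$. Jaber, Liu, Lovett, Ostuni and Sawhney
\cite[Theorem 1.1]{JLLOS} proved that for every finite abelian group $G$, a
corner-free subset of $G^2$ has density at most $\exp(-c(\log|G|)^{1/600})$, where
$c>0$ is absolute.

\begin{cor}\label{cor:quasi}
Theorem A holds for $d\ge2k+3$ with $q(\alpha,k)$ and $1/c(\alpha,k)$ both at most
$\exp\bigl(O(\log^{600}(2/\alpha))\bigr)$, the implied constant depending only on
$k$.
\end{cor}

\begin{proof}
By the theorem just quoted, there is an integer $n\le\exp(C\log^{600}(2/\eps))$,
with $C$ absolute, such that whenever $|G|\ge n$, every subset of $G^2$ of density
at least $\eps/8$ contains a corner. By \eqref{eq:constants} it suffices to show
that $r(\eps)\ge\eps/(2n^6)$. We use the averaging argument of Varnavides
\cite{Var}.

Take $K,s,s',B$ as in \eqref{eq:r}, and let $\rho$ be the probability there. If
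$|K|<n$, the pairs with $y=0$ give $\rho\ge\eps/n$. Otherwise there is a set
$D\subseteq K$ with $|D|\le n^2$ such that every subset of $D^2$ of density at
least $\eps/2$ contains a corner. To see this, let $p$ be the characteristic of
$K$. If $p<n$, take an additive subgroup with $n\le|D|<pn$. If $p\ge n$, take
$D=\{0,\dots,n-1\}$ and use $G=\Z/2n\Z$. A corner modulo $2n$ inside $D^2$ is a
corner in $\Z^2$, and hence in $K^2$.

For random $x,y\in K$, the set $\{(u,v)\in D^2:x+(su+s'v)y\in B\}$ has expected
density at least $\eps$. With probability at least $\eps/2$ it has density at
least $\eps/2$, and so contains a corner. There are at most $|D|^3\le n^6$ corners
in $D^2$. Each lies in this set with probability exactly $\rho$, because
$(x,y)\mapsto(x+(su+s'v)y,\,wy)$ is a bijection of $K^2$. Hence
$n^6\rho\ge\eps/2$.
\end{proof}

\begin{rem}
Some form of Roth's theorem is unavoidable, because Theorem \ref{thm:main} implies
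it. Take $k=1$ and $X=\{0,v,2v\}\subseteq S_0$, where $v\ne0$ and $|v|^2=0$. The
copies of $X$ are the triples $(x,x+y,x+2y)$ with $y\ne0$ and $|y|^2=0$. At most
$2q^{2d-3}$ of them share given first coordinates of $x$ and $y$. So if
$A=B\times\F^{d-1}$ contains $cq^{2d-1}$ copies, then $B\subseteq\F$ contains at
least $cq^2/2$ three-term progressions.
\end{rem}

\end{document}
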